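\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[Sharp blowup analysis for the Hou--Li model]{Sharp blowup criterion and stable self-similar blowup for the Hou--Li model with weak advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the periodic Hou--Li model of the axisymmetric Euler and Navier--Stokes equations with advection strength $a$. Blowup from smooth data was known for $a$ close to $1$. For every $0<a<1$, we give a necessary and sufficient condition for inviscid blowup among all smooth data whose angular velocity has a zero. For $a\le2/3$, the generic blowup is asymptotically self-similar and focusing, at a logarithmic rate when $a=2/3$. For $2/3<a<1$, the non-focusing self-similar profile is stable without any symmetry assumption, and for $a\ge3/4$ it attracts the generic blowup. We deduce that the viscous model blows up from smooth data for all $2/3<a<1$. We also give explicit $C^\alpha$ blowup profiles of the original model for all $0<\alpha<1$. The proofs rest on a Lagrangian reduction to Emden--Fowler equations and use no computer assistance.
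\end{abstract}

\maketitle

\section{Introduction}

Singularity formation in the 3D incompressible Euler and Navier--Stokes equations depends on a competition between vortex stretching and advection. One-dimensional models isolate this competition. The Constantin--Lax--Majda model \cite{CLM} retains only the stretching, De Gregorio \cite{DG} restored the advection, and Okamoto, Sakajo and Wunsch \cite{OSW} gave the advection a variable strength. For the resulting gCLM family, exact self-similar profiles were constructed in \cite{HQWW}, and Huang and Li \cite{HuangLi} recently proved their stability up to finite codimension. Elgindi and Jeong \cite{EJ} observed that H\"older data weaken the advection. For the Euler equations themselves, see \cite{Elg,Shk,Chen26,SWZZ} for blowup with $C^{1,\alpha}$ velocity and \cite{CH} for smooth data with a boundary.

The model of Hou and Li \cite{HL} differs from the gCLM family in that its solutions lift to exact 3D solutions of infinite energy. Its smooth solutions are global \cite{HL}. Hou and Wang \cite{HW} multiplied its advection terms by a parameter $a$ and proved three blowup results. The inviscid model has a self-similar blowup, reached from smooth data, for $1-\delta<a<1$. The original model has a $C^\alpha$ self-similar blowup for $1-\delta<\alpha<1$. The viscous model blows up for $1-\delta<a<1$. In each case $\delta$ is a small unspecified constant, since the proofs perturb a steady state at $a=1$ by means of a computer-assisted linear estimate.

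Hou, Qin and Wang \cite{HQW} then constructed exact inviscid self-similar solutions, on the circle for $2/3<a<1$ and on the line for $0<a\le1$. The threshold $2/3$ and the focusing exponent $2/a-3$ that appear below were found in their work. Their periodic profiles are shown to be smooth except at one point, where they obtain finite H\"older regularity. Their theorems concern the exact profiles, and do not address stability or the evolution of other data.

The aim of this paper is to treat the periodic Cauchy problem in the whole range $0<a<1$. We determine which smooth data blow up, provided that the angular velocity has a zero, and we study the convergence to the profiles. We also remove the small parameter from the H\"older and viscous theorems of \cite{HW}.

\subsection{Problem setting}
On $\T=\R/2\pi\mathbb Z$, the weak advection model is
\begin{equation}\label{model}
u_t+2a\psi u_z=2u\psi_z+\nu u_{zz},\qquad
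\omega_t+2a\psi\omega_z=(u^2)_z+\nu\omega_{zz},\qquad -\psi_{zz}=\omega .
\end{equation}
We write $\avg f$ for the mean of $f$ over $\T$. Necessarily $\avg\omega=0$. We take $\avg\psi=0$; any other normalization amounts to a time-dependent translation. Set $v=\psi_z$ and $D_t=\partial_t+2a\partial_z^{-1}v\,\partial_z=\partial_t+2a\psi\partial_z$. Integrating the second equation once gives
\begin{equation}\label{uv}
D_tu=2uv+\nu u_{zz},\qquad D_tv=av^2-u^2+\Pi(t)+\nu v_{zz},
\end{equation}
where $\Pi=\avg{u^2-3av^2}$ is determined by $\avg v=0$. We write $\bu=(u,v)$ and always assume $\avg v=0$. The $C^1$ norm of $\bu$ is equivalent to the $C^1\times C^0$ norm of $(u,\omega)$.

For $\nu=0$, the $C^1$ solutions of \eqref{uv} are unique, by an $L^2$ estimate of the difference. We denote the lifespan by $T$. The system is invariant under translations, under $u\mapsto-u$, and under
\begin{equation}\label{scaling}
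(\bu(z,t),\nu)\mapsto(\lambda\bu(z,\lambda t),\lambda\nu),\qquad\lambda>0 .
\end{equation}
We assume that $u_0$ has a zero, as it does for the odd data of \cite{HW,HQW}, and define
\[
\cZ=\{u_0=0\},\qquad v_*=\max_{\cZ}v_0,\qquad \cZ_*=\{\xi\in\cZ:v_0(\xi)=v_*\}.
\]

\subsection{Main results}
The first theorem decides between blowup and global regularity. It is proved in Section \ref{sec2}.

\begin{theorem}\label{t1}
Let $0<a<1$ and $\nu=0$, and let $(u_0,\omega_0)$ be smooth with $\cZ\ne\emptyset$. The solution of \eqref{model} blows up in finite time if and only if $u_0$ vanishes to an order less than $1/a$ at every point of $\cZ_*$.
\end{theorem}

\begin{remark}
For example, $u_0=\sin z$ leads to blowup for every $\omega_0$ and every $a\in(0,1)$. Neither endpoint can be included. For $a=1$ see \cite{HL}. For $a=0$ the quantity $\avg{u^2+2v^2}$ is conserved, so $v_t\le C$, and $u,v$ stay bounded on bounded time intervals.
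\end{remark}

We call $\bu_0\in C^1$ \emph{nondegenerate} if $\cZ_*$ is a single point $\xi_*$ and $u_0'(\xi_*)\neq0$. This condition is open, and it is dense among the data for which $u_0$ changes sign. We fix the sign of $u$ by $u_0'(\xi_*)>0$, and we let $z_*(t)$ be the characteristic issued from $\xi_*$.

To describe the profiles, put
\[
n=\frac4a,\qquad
\beta=\begin{cases}2,&a\le2/3,\\ a/(2a-1),&a>2/3,\end{cases}\qquad
\gamma=\frac{(n-4)\beta}2,\qquad b=1+\frac\gamma2 .
\]
Then $b=2/a-1\ge2$ for $a\le2/3$, and $b=\beta\in(1,2)$ for $a>2/3$. Let $\Phi$ solve
\begin{equation}\label{EF}
\Phi''=x^\gamma\Phi^{1-n}\quad(x\ge0),\qquad\Phi(0)=1,\quad\Phi'(0)=0,
\end{equation}
and set $\bar Y=x\Phi'/\Phi$ and $\bar Q=x^2\Phi''/\Phi$. Since $\Phi$ is convex and $\gamma\le n-4$, we have $0<\Phi'(\infty)<\infty$ and $\bar Y(\infty)=1$. For $\eta\in\R$ and $x=|\eta|^{1/b}$, define
\begin{equation}\label{profile}
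y=\int_0^\eta\Phi(|r|^{1/b})^{-2}dr,\qquad
U(y)=\frac{\eta\,\Phi(x)^{-2/a}}{\sqrt a\,(\beta-1)},\qquad
V(y)=\frac{\beta/2-\bar Y(x)}{a(\beta-1)} .
\end{equation}
For $a\le2/3$ the variable $y$ ranges over $\R$. For $a>2/3$ it ranges over a bounded interval $(-\pi/L_*,\pi/L_*)$. In that case we set $\bU_*(z)=(U,V)(z/L_*)$, which we will see belongs to $C^1(\T)$. These formulas are a Lagrangian description of the profiles whose existence is due to \cite{HQW}; our proofs do not rely on that paper.

The second theorem is proved in Sections \ref{sec3} and \ref{sec4}.

\begin{theorem}\label{t2}
Let $0<a<1$ and $\nu=0$. Every nondegenerate $\bu_0\in C^k$, $1\le k\le\infty$, has $T<\infty$, and the following hold as $t\to T$.
\begin{enumerate}
\item If $a\le2/3$, then
\begin{equation}\label{conv1}
(T-t)\,\bu(z_*(t)+L(t)y,t)\to(U,V)(y)\quad\text{in }C^k_{\rm loc}.
\end{equation}
For $a<2/3$ we have $L(t)\sim C(T-t)^{2/a-3}$, where $C>0$ depends on the data. For $a=2/3$ we have $L(t)\sim\pi\Phi'(\infty)^2/|\log(T-t)|$.
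\item If $a>2/3$, then $\|\bu\|_\infty\lesssim(T-t)^{-1}$ and $u_z(z_*(t),t)\asymp(T-t)^{-1}$. If $a\ge3/4$, then moreover
\begin{equation}\label{conv2}
(T-t)\,\bu(z_*(t)+\cdot,t)\to\bU_*\quad\text{in }C^1(\T).
\end{equation}
\item For every $a\in(2/3,1)$ there is $\delta>0$ such that all data with $\|\bu_0-\bU_*\|_{C^1}\le\delta$ are nondegenerate and satisfy \eqref{conv2}.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus, for every $a\in(0,1)$, a nonempty open set of smooth data develops an asymptotically self-similar singularity.
\end{remark}

The third theorem concerns the original model and is proved in Section \ref{sec5}. Hou and Wang conjectured that blowup with a small H\"older exponent might be focusing. We find a non-focusing blowup for every exponent.

\begin{theorem}\label{t3}
Let $a=1$, $\nu=0$ and $0<\alpha<1$. Then \eqref{model} has an explicit odd solution $(u,\omega)=(1-t)^{-1}(U_\alpha,\Omega_\alpha)(z)$. The profiles are $C^1$ on $\T\setminus\{0\}$, and their exact H\"older exponents at $0$ are $(1+\alpha)/2$ and $\alpha$ respectively.
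\end{theorem}

The last theorem concerns the viscous model and is proved in Section \ref{sec6}.

\begin{theorem}\label{t4}
For all $2/3<a<1$ and $\nu>0$, the model \eqref{model} blows up in finite time from some smooth data. More precisely, let $\bu_0$ be any smooth datum whose inviscid solution satisfies \eqref{conv2}. Then the viscous solution with datum $A\bu_0$ blows up for all sufficiently large $A$.
\end{theorem}

\begin{remark}
We leave three questions open: the case of nowhere vanishing $u_0$, the validity of \eqref{conv2} for all nondegenerate data when $2/3<a<3/4$, and viscous blowup for $a\le2/3$.
\end{remark}

We work in Lagrangian variables instead of using dynamic rescaling. Passing to a power of the Jacobian and changing time is a classical method for stagnation-point flows; see \cite{CISY,Con,SS}, and see \cite{SS2} for the role of the local behavior of the data. The closest use of it is by Sarria \cite{Sar}. He solves a generalized Hunter--Saxton system, which contains the case $a=1$, through the Ermakov--Pinney equation. For $a<1$ the same substitution gives a continuum of Emden--Fowler equations, coupled through one unknown function of time, and our task is to control this function. Convexity arguments give its decay rate. Stability reduces to an $L^1$ bound on a Green function, which we prove by Sturm separation and a Pohozaev-type identity. As in \cite{Chen20,HW}, viscosity is handled as a perturbation that becomes small after rescaling.

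\subsection{Organization of the paper and notations}
Section \ref{sec2} contains the Lagrangian formulation and the blowup criterion. Section \ref{sec3} gives the blowup rates and treats $a\le2/3$, and Section \ref{sec4} treats $a>2/3$. Sections \ref{sec5} and \ref{sec6} deal with H\"older data and with viscosity. The Green function estimate is proved in the Appendix.

Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $a$ and on the data, but not on time or on the particle label. We write $f\sim g$ if $f/g\to1$. In Sections \ref{sec2}--\ref{sec4} we have $\nu=0$ and $0<a<1$, so that $n>4$.

\section{Lagrangian formulation and the blowup criterion}\label{sec2}

\subsection{Lagrangian formulation}
For $\bu_0\in C^k$, $k\ge1$, consider
\begin{equation}\label{W}
\begin{gathered}
W_{ss}=a\,u_0(\xi)^2g(s)W^{1-n},\qquad W(\xi,0)=1,\qquad W_s(\xi,0)=a(v_*-v_0(\xi)),\\
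m(s)=\avg{W(\cdot,s)^{-2}},\qquad g=m^{-(n-4)/2}.
\end{gathered}
\end{equation}
By Picard's theorem in $C(\T)$, there is a maximal positive solution on an interval $[0,S)$. Once $g$ is known, $\xi$ is only a parameter, so $W$ and $W_s$ are $C^k$ in $\xi$. The function $W$ is convex in $s$. Moreover, $W\ge1$ on $\cZ$ and $W=1$ on $\cZ_*$.

\begin{lemma}\label{lower}
We have $m\gtrsim(1+s)^{-2}$ on $[0,S)$.
\end{lemma}

\begin{proof}
We may assume that $\inf m=0$. Let $s_j$ be the first time at which $m=4^{-j}$, so that $s_j\uparrow S$. Put $r=(n-3)/(n-2)<1$. By Chebyshev's inequality, the set $E_j=\{W(\cdot,s_j)\le2^{rj}\}$ has measure at most $2\pi4^{-(1-r)j}$. Choose $j_0\ge1$ with $\sum_{j\ge j_0}|E_j|\le\pi$, and let $\xi\notin\bigcup_{j\ge j_0}E_j$.

Since $W(\xi,s_{j_0})>1$, convexity gives $W_s>0$ after $s_{j_0}$. On $[s_j,s_{j+1}]$ we have $g\le2^{(n-4)(j+1)}$. Multiplying \eqref{W} by $W_s$, we see that $W_s^2$ increases on this interval by at most $C2^{(n-4)j}2^{-(n-2)rj}=C2^{-j}$. Hence $W\lesssim1+s$ on a set of measure at least $\pi$.
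\end{proof}

\begin{lemma}\label{reduction}
Let $t=\int_0^sm$. The solution of \eqref{uv} and its flow $X$ satisfy
\begin{equation}\label{rep}
X_\xi=\frac1{mW^2},\qquad u\circ X=u_0\,(mW^2)^{-1/a},\qquad
v\circ X=-\frac1{am}\Big(\frac{m_s}{2m}+\frac{W_s}W\Big).
\end{equation}
The lifespan is $T=\int_0^Sm$. If $T<\infty$, then $S=\infty$ and $v$ is unbounded as $t\to T$.
\end{lemma}

\begin{proof}
Put $T_0=\int_0^Sm$, $\phi=\sqrt m$ and $w=\phi W$. Since $\partial_t=\phi^{-2}\partial_s$ and $m_s(0)=-2av_*$, we have
\[
w_{tt}=\frac{\phi_{tt}}\phi w+au_0^2w^{1-n},\qquad w|_{t=0}=1,\qquad w_t|_{t=0}=-av_0,\qquad\avg{w^{-2}}=1 .
\]
Thus $X=x_0(t)+\int_0^\xi w^{-2}$ is a diffeomorphism of $\T$. Define $\psi$ and $u$ by $2a\psi\circ X=X_t$ and $u\circ X=u_0w^{-2/a}$. Here $x_0(0)=0$, and $x_0'$ is chosen so that $\avg\psi=0$. Then $v\circ X=-w_t/(aw)$, and \eqref{uv} holds on $[0,T_0)$ with $\Pi=-\phi_{tt}/(a\phi)$. This proves \eqref{rep} and $T\ge T_0$.

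Suppose that both $T_0$ and $S$ are finite. By Lemma \ref{lower}, $g$ is bounded. Hence $\inf W=0$, since otherwise $W$ could be continued past $S$. Take $\xi_j\to\xi_0$ and $s_j\to S$ with $W(\xi_j,s_j)\to0$. Since $W_s\ge-C$, we obtain $W(\xi_0,s)\le C(S-s)$. In particular $u_0(\xi_0)\ne0$. The convex function $W(\xi_0,\cdot)$ must be decreasing, so $W_{ss}(\xi_0,\cdot)$ is integrable. It follows that $\int_{S-r}^Sg\lesssim r^{n-1}$. On the other hand, Jensen's inequality gives
\[
\int_{S-r}^Sg\ge r\,(T_0/r)^{-(n-4)/2}=c\,r^{(n-2)/2}.
\]
This is a contradiction for small $r$.

So if $T_0<\infty$, then $S=\infty$ and $\liminf m=0$. At a point of $\cZ_*$ we have $1/m=X_\xi=\exp(2a\int_0^tv\circ X)$. Hence $v$ is unbounded and $T=T_0$.
\end{proof}

\subsection{Lower bounds along a characteristic}

\begin{lemma}\label{barrier}
The following bounds on $W=W(\xi,s)$ hold with constants depending only on $a$.
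\begin{enumerate}
\item $u_0(\xi)^2s^2\min_{[s/2,s]}g\lesssim\max(W^n,W^{n-2})$.
\item Suppose that $\mu\ge1$ and $g(\sigma)\ge B\sigma^{2\mu-2}$ for $0<\sigma\le s$. Put $\Lambda=Bu_0(\xi)^2s^{2\mu}$. Then $W\gtrsim\Lambda^{1/(n-2)}$ if $\Lambda\le1$, and $W\gtrsim\Lambda^{1/(2\mu)}$ if $\Lambda\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(\sigma)=W(\xi,s\sigma)$, $h=f(1)$ and $r=\min(h,1/2)$. By convexity, $f\le\sigma h+1-\sigma\le2h$ on $[1-r,1]$. The Dirichlet Green function of $[0,1]$ gives
\[
0<f(1-r)\le(1-r)h+r-(1-r)\int_{1-r}^1(1-\sigma)f''d\sigma
\le2h-\frac{r^2}4\,au_0^2s^2(2h)^{1-n}\min_{[s/2,s]}g .
\]
This proves (1), and hence (2) for $\Lambda\le C_0$, where $C_0$ is any fixed constant. Take $C_0$ large. If $\Lambda>C_0$, then (1) gives $W\ge2$ at the time $\sigma=s(C_0/\Lambda)^{1/(2\mu)}$. By convexity, $W(\xi,s)\ge s/\sigma$.
\end{proof}

\subsection{Finite time blowup}\label{blow}
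Assume that $u_0$ vanishes to an order less than $1/a=n/4$ at each point of $\cZ_*$. The argument also covers nondegenerate $C^1$ data. The points of $\cZ_*$ are isolated zeros, so $\cZ_*$ is finite and $\cZ\setminus\cZ_*$ is compact. Hence $W_s(\xi,0)\ge c$ near $\cZ\setminus\cZ_*$.

Let $d=\operatorname{dist}(\xi,\cZ_*)$, so that $|W_s(\xi,0)|\lesssim d$. Fix a real number $p\ge1$ and a neighborhood $\cO$ of $\cZ_*$ such that
\[
\frac{n-2}4<p<\frac n4,\qquad |u_0|\gtrsim d^p\ \text{ on }\cO .
\]

\emph{Step 1: $m$ is bounded.} Let $M=\max_{[0,s]}m\ge1$. If $W_s(\xi,0)\ge0$, then $W\ge1$. Otherwise, we multiply \eqref{W} by $W_s$ and integrate as long as $W_s<0$. On $[0,s]$ this gives
\begin{equation}\label{energy}
W^{2-n}\le1+CM^{(n-4)/2}\,\frac{W_s(\xi,0)^2}{u_0(\xi)^2}\lesssim M^{(n-4)/2}d^{2-2p}.
\end{equation}
The function $d^{-4(p-1)/(n-2)}$ is integrable. Hence $M\lesssim M^{(n-4)/(n-2)}$, and $m\lesssim1$. By Lemma \ref{reduction}, $S=\infty$. Since $g\gtrsim1$, Lemma \ref{barrier}(2) with $\mu=1$ gives
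\begin{equation}\label{outer}
W\gtrsim s\qquad\text{for }\xi\notin\cO,\ s\ge1 .
\end{equation}
Near $\cZ\setminus\cZ_*$ this follows directly from $W_s\ge c$.

\emph{Step 2: $m$ is integrable.} Suppose that $m\lesssim(1+s)^{-\theta}$ with $0\le\theta\le1$. Then Lemma \ref{barrier}(2) applies with $\mu=1+(n-4)\theta/4$. Since $2\mu\le n-2$, it gives
\[
W^{-2}\lesssim(s^{\mu/p}d)^{-q}\ \text{ on }\cO,\qquad q=\frac{4p}{n-2}>1 .
\]
Convexity also gives $W\ge1/2$ for $d\le c/s$. We integrate separately over $\{d\le c/s\}$, the rest of $\cO$, and $\T\setminus\cO$. For $s\geq1$ we obtain $m\lesssim s^{-\theta_1}+s^{-\theta_2}+s^{-2}$, where
\[
\theta_1=\frac\mu p=\theta+\frac{4(1-\theta)+(n-4p)\theta}{4p},\qquad
\theta_2=1+q(\theta_1-1)=\theta+\frac{n-4p+2(1-\theta)}{n-2}.
\]
Both gains have a positive lower bound independent of $\theta\in[0,1]$. Starting from $\theta=0$, we reach an exponent larger than $1$ in finitely many steps. Therefore $T=\int_0^\infty m<\infty$.

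\subsection{Global regularity}
Now assume that $u_0$ vanishes to order at least $1/a$ at some $\xi_*\in\cZ_*$, so that $u_0^2\lesssim|\xi-\xi_*|^{n/2}$. Let $\eps$ be small, and suppose that $s$ is the first time at which $(1+s)m=\eps$. Then $g\le((1+s)/\eps)^{(n-4)/2}$ on $[0,s]$.

Let $|\xi-\xi_*|\le\eps^{1-a}/(1+s)$. Then $s|W_s(\xi,0)|\le1/2$, so $W\ge1/2$ on $[0,s]$. Since $(1-a)n=n-4$, it follows that $W_{ss}\lesssim(1+s)^{-2}$ on $[0,s]$. Thus $W(\xi,s)\lesssim1$, with a constant independent of $\eps$. Integrating over these $\xi$ gives $\eps\gtrsim\eps^{1-a}$, which is false for small $\eps$.

Hence $m\gtrsim(1+s)^{-1}$ on $[0,S)$. By Lemma \ref{reduction}, $T$ cannot be finite. This completes the proof of Theorem \ref{t1}.

\section{Blowup rates and convergence to the focusing profiles}\label{sec3}

From now on the data are nondegenerate, with $\xi_*=0$ and $\xi\in[-\pi,\pi]$. We shrink $\cO$ so that $|u_0|\asymp|\xi|$ on it, and set
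\[
\lambda_0=\sqrt a\,u_0'(0),\qquad\ell=\frac1{\lambda_0s\sqrt g},\qquad L=\frac\ell m,\qquad Y=\frac{sW_s}W,\qquad Q=\frac{s^2W_{ss}}W .
\]

\subsection{A priori estimates}
The first inequality in \eqref{energy} now gives $W\gtrsim1$. Also, $W$ increases once it exceeds $1$. Therefore
\begin{equation}\label{mono}
W(\xi,\sigma)\lesssim W(\xi,s),\qquad g(\sigma)\lesssim g(s)\qquad(\sigma\le s).
\end{equation}
Under the hypothesis of Lemma \ref{barrier}(2), we have
\begin{equation}\label{inner}
W\gtrsim1+s(B\xi^2)^{1/(2\mu)}\qquad\text{on }\cO .
\end{equation}
Together with \eqref{outer}, this gives, for $s\ge1$,
\begin{equation}\label{mbound}
m\le C_\mu\big(B^{-1/2}s^{-\mu}+s^{-2}\big)\ \text{ if }\mu<2,\qquad m\le C_{\mu,B}\,s^{-2}\ \text{ if }\mu>2 .
\end{equation}
Convexity gives $Y\ge1-1/W$. Direct differentiation gives
\begin{equation}\label{YQ}
sY_s=Y-Y^2+Q,\qquad sQ_s=\Big(2+\frac{sg_s}g-nY\Big)Q .
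\end{equation}
For a constant $\lambda$, let $P=Q-\lambda Y+\frac{n-2}2Y^2$. Then \eqref{YQ} implies the Pohozaev-type identity
\begin{equation}\label{Poh}
\partial_s\Big(\frac{W^2P}s\Big)=\frac{W^2}{s^2}\Big[\Big(1+\frac{sg_s}g-\lambda\Big)Q-\Big(\lambda-\frac{n-2}2\Big)Y^2\Big].
\end{equation}
Both \eqref{YQ} and \eqref{Poh} also hold for $(\Phi,\bar Y,\bar Q)$, with $x$ in place of $s$ and $\gamma$ in place of $sg_s/g$.

\begin{lemma}\label{rates}
If $a\ne2/3$, then $m\asymp(1+s)^{-\beta}$. For all $a\in(0,1)$, the functions $Y$ and $Q$ are bounded. In particular $s|m_s|+s^2|m_{ss}|\lesssim m$.
\end{lemma}

\begin{proof}
Let $n>6$. If $m\lesssim(1+s)^{-\theta}$ with $0\le\theta<2$, then \eqref{mbound} applies with
\[
\mu=1+\tfrac{n-4}4\theta\ge\theta+\min\big(1,\tfrac{n-6}2\big).
\]
We iterate from $\theta=0$, decreasing $\theta$ slightly if $\mu=2$. After finitely many steps we have $\mu>2$, so $m\lesssim s^{-2}$. The lower bound is Lemma \ref{lower}.

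Let $n<6$, so that $\beta=4/(8-n)$. Fix $s_1$ and put $M=\sup_{s\le s_1}s^\beta m$. Applying \eqref{mbound} with $\mu=\beta$ and $B=M^{-(n-4)/2}$ gives $M\lesssim1+M^{(n-4)/4}$. Hence $M\lesssim1$. For the lower bound, note that $\ell\lesssim1/s$. By \eqref{W} and \eqref{mono}, $W(\xi,s)\lesssim1$ for $|\xi|\le\ell(s)$. Thus $m\gtrsim\ell\asymp s^{-1}m^{(n-4)/4}$ for large $s$, that is, $m\gtrsim s^{-\beta}$.

In both cases $g\asymp(1+s)^\gamma$. So Lemma \ref{barrier}(1) gives $Q\lesssim1$, and then \eqref{YQ} gives $Y\le C$. The lower bound on $Y$ follows from $Y\ge1-1/W$.

Finally let $n=6$, so that $g=1/m$. Let $M$ be the maximum of $Y$ over $\T\times[0,s_1]$, and suppose that $M\ge1$. Then $sg_s/g=2\avg{YW^{-2}}/m\le2M$. With $\lambda=1+2M$, the right side of \eqref{Poh} is nonpositive. Hence
\[
P\le\lambda s\,|W_s(\xi,0)|\,W^{-2}\lesssim M,
\]
where we used \eqref{outer} and \eqref{inner} with $\mu=1$. By \eqref{YQ}, $sY_s\le(2+2M)Y-3Y^2+CM$. At a point where $Y=M$ we have $Y_s\ge0$, so $M^2\lesssim M$. This bounds $Y$, and the bound on $P$ then bounds $Q$.
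\end{proof}

\subsection{Convergence to the profile}

\begin{proposition}\label{limit}
If $-sm_s/m\to\beta$, then \eqref{conv1} holds on the range of $y$, with $L=\ell/m$. The hypothesis is satisfied if $s^\beta m$ has a finite positive limit.
\end{proposition}

\begin{proof}
The hypothesis implies $T-t\sim sm/(\beta-1)$ and $s\ell\to0$. It also implies $g(s\sigma)/g(s)\to\sigma^\gamma$ for $\sigma\in(0,1]$, and this convergence is bounded by \eqref{mono}. The function $\hat W(\eta,\sigma)=W(\ell(s)\eta,s\sigma)$ solves
\[
\hat W_{\sigma\sigma}=\Big(\frac{u_0(\ell\eta)}{u_0'(0)\ell}\Big)^2\frac{g(s\sigma)}{g(s)}\hat W^{1-n},\qquad
\hat W(\eta,0)=1,\qquad\hat W_\sigma(\eta,0)=as\,(v_0(0)-v_0(\ell\eta)).
\]
The first factor tends to $\eta^2$ and the initial slope tends to $0$, both in $C^k_{\rm loc}$. By continuous dependence, $\hat W$ and $\hat W_\sigma$ converge to $\Phi(\sigma|\eta|^{1/b})$ and its $\sigma$-derivative, in $C^k_{\rm loc}$ with respect to $\eta$. At $\xi=\ell\eta$, formula \eqref{rep} reads
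\[
\frac{X-z_*}L=\int_0^\eta\hat W(r,1)^{-2}dr,\qquad
sm\,u\circ X=\frac{u_0(\ell\eta)}{\lambda_0\ell}\hat W(\eta,1)^{-2/a},\qquad
sm\,v\circ X=\frac1a\Big(-\frac{sm_s}{2m}-Y\Big).
\]
Comparing with \eqref{profile} proves the first statement.

For the second statement, regard $\log(s^\beta m)$ as a function of $\log s$. Its second derivative is bounded by Lemma \ref{rates}. If the function converges, its first derivative therefore tends to zero.
\end{proof}

Let $a<2/3$. By convexity, $s/W$ converges for each $\xi\ne0$. By \eqref{outer} and \eqref{inner} with $\mu=b>2$, we have $(s/W)^2\lesssim|\xi|^{-2/b}$, which is integrable. So $s^2m$ converges, and its limit is positive by Lemma \ref{lower}. Proposition \ref{limit} applies, with $T-t\sim C/s$ and $L\sim C's^{2-b}$. This proves Theorem \ref{t2}(1) for $a<2/3$.

\subsection{The critical case}
Let $a=2/3$ and $\tilde m=s^2m$. Then $g=s^2/\tilde m$ and $L=1/(\lambda_0\sqrt{\tilde m})$.

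\emph{Step 1: $\tilde m(\sigma)\lesssim\tilde m(s)$ for $0<\sigma\le s$.} Suppose that $\tilde m\ge\tilde m(\sigma)/M$ on $[\sigma,s_1]$, with equality at $s_1$ and $M\ge1$. For fixed $\xi$, put $\tau=\log(s/\sigma)$ and $f=\sigma W(s)/(sW(\sigma))$. Since $Q=au_0^2s^{-2}\tilde m^{-1}(W/s)^{-6}$ and $Q(\sigma)\lesssim1$, we have
\begin{equation}\label{crit}
Q\lesssim Me^{-2\tau}f^{-6},\qquad\partial_\tau\log f=Y-1,\qquad\partial_\tau(Y-1)\le-(Y-1)+Q .
\end{equation}
On an interval $[\tau_0,\tau_1]$ where $f\ge M^{1/6}$, these relations and the bound on $Y$ give $Y-1\le Ce^{-(\tau-\tau_0)}$. So $f$ grows there by at most a constant factor. Since $f=1$ at $\tau=0$, we get $f\lesssim M^{1/6}$. Integrating $(s_1/W)^2$ in $\xi$ gives $M^{-1}\gtrsim M^{-1/3}$. Thus $M\lesssim1$.

\emph{Step 2: $|sW_s-W|\lesssim1$.} While $W\le2$, this follows from the bound on $Y$. Suppose that $W(\sigma)=2$. For $s\ge\sigma$, convexity gives $f\ge1/2$, and \eqref{crit} holds with $M\lesssim1$. Hence
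\[
0\le\partial_s(sW_s-W)=QW/s\lesssim\sigma/s^2,
\]
and the claim follows by integration.

\emph{Step 3: $\tilde m\to\infty$.} By Lemma \ref{lower}, $g\lesssim(1+s)^2$. So \eqref{W} gives $W\lesssim1$ at the time $|\xi|^{-1/2}$. By Step 2, $|\partial_s(W/s)|\lesssim s^{-2}$. Hence $W/s\lesssim|\xi|^{1/2}$ for $|\xi|\ge s^{-2}$, and $\tilde m\gtrsim\log s$.

\emph{Step 4: conclusion.} We have
\begin{equation}\label{mt}
\frac{s\tilde m_s}{\tilde m}=\frac L\pi\int_{-\pi}^{\pi}(1-Y)W^{-2}\,\frac{d\xi}\ell .
\end{equation}
By Step 2, the integrand is $O(W^{-3})$. By Step 1, we can use \eqref{inner} with $\mu=2$ and $B=cg(s)/s^2$. This gives $W\gtrsim1+|\xi/\ell|^{1/2}$ on $\cO$. The complement of $\cO$ contributes $O(s^{-3}/\ell)=O(1/s)$ to the integral. So the integral is bounded. Since $L\to0$ by Step 3, we get $-sm_s/m\to2$, and Proposition \ref{limit} applies.

By dominated convergence, the integral in \eqref{mt} tends to
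\[
4\int_0^\infty(1-\bar Y)\Phi^{-2}x\,dx=2\big[x^2\Phi^{-2}\big]_0^\infty=\frac2{\Phi'(\infty)^2}.
\]
Therefore $s\partial_s(1/L)\to1/(\pi\Phi'(\infty)^2)$. Since $\log s\sim|\log(T-t)|$, Theorem \ref{t2}(1) follows.

\section{Stability of the non-focusing profile}\label{sec4}

In this section $2/3<a<1$, so that $4<n<6$ and $\gamma=2\beta-2$. By Lemma \ref{rates}, $T-t\asymp sm\asymp s^{1-\beta}$ for $s\ge1$. By \eqref{rep},
\[
a(u\circ X)^2=\frac Q{(sm)^2},\qquad |v|\lesssim\frac1{sm},\qquad u_z(z_*,t)=u_0'(0)\sqrt g\asymp s^{\beta-1}.
\]
This proves the bounds in Theorem \ref{t2}(2).

\subsection{Linear estimates}
Define the probability measure
\[
d\varpi=\frac{\beta L_*}\pi\,x^{\beta-1}\Phi(x)^{-2}dx\quad\text{on }(0,\infty).
\]
The linearization of \eqref{EF} is $\cL f=f''+(n-1)(\Phi''/\Phi)f$. Let $G_x$ be the solution of $\cL G_x=0$ with $G_x(x)=0$ and $G_x'(x)=-1$, and put
\[
R(x)=\frac1{\Phi(x)}\int_0^x|G_x(r)|\,\Phi''(r)\,dr .
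\]
This is the largest relative response of $\Phi(x)$, to first order, to a relative change of the coefficient $x^\gamma$. The following key estimate is proved in the Appendix.

\begin{proposition}\label{gain}
The function $R$ is bounded, and
\[
\theta_0:=(n-4)\int R\,d\varpi\le\frac{(n-4)(18-n)}{4n}<1 .
\]
\end{proposition}

We will use the quantities
\[
\vartheta=\int_0^x\Phi^{-2},\qquad K=\Phi^3\Phi''=(x^\beta\Phi^{-2})^{(n-4)/2}.
\]
Both are bounded, and $\Phi^3\cL(\Phi\zeta)=\zeta_{\vartheta\vartheta}+nK\zeta$. Also $\cL\Phi=n\Phi''$ and $\cL(x\Phi')=2\beta\Phi''$. Hence
\begin{equation}\label{Theta}
\Theta=\Phi\Big(1-\frac n{2\beta}\bar Y\Big)\quad\text{satisfies}\quad\cL\Theta=0,\quad\Theta(0)=1,\quad\Theta'(0)=0 .
\end{equation}
In particular $\bar Y_\vartheta$ is bounded. As $x\to\infty$, formula \eqref{profile} now gives $U\to0$, $|U_y|\lesssim\Phi^{2-n/2}\to0$ and $|V_y|\lesssim x^{1-\beta}|\bar Y_\vartheta|\to0$. Since $V$ is even, $\bU_*\in C^1(\T)$ and $\bU_*'(\pi)=0$.

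\begin{lemma}\label{pert}
Let $\Psi''=h(x)x^\gamma\Psi^{1-n}$ on $[x_0,x_1]\subset[0,\infty)$, and put $Z=\Psi/\Phi$. Suppose that $|\log h|\le\eps$, $Z(x_0)=1$ and $|Z_\vartheta(x_0)|\le\delta$. If $\eps$ and $\delta$ are small, then
\[
|Z-1|\le\eps R+C(\eps^2+\delta)\quad\text{on }[x_0,x_1].
\]
The smallness condition and $C$ depend only on $a$.
\end{lemma}

\begin{proof}
We have $Z_{\vartheta\vartheta}=K(hZ^{1-n}-Z)$. So $\zeta=Z-1$ satisfies
\[
\zeta_{\vartheta\vartheta}+nK\zeta=K\log h+O(\eps^2+\zeta^2)
\]
while $|\zeta|\le1/2$. Since $K$ and $\vartheta$ are bounded, Gronwall's inequality gives $\zeta=O(\eps+\delta)$. Then $\zeta$ differs by $O(\eps^2+\delta)$ from the solution of the linear equation with zero data. That solution is $\Phi(x)^{-1}\int_{x_0}^xG_x\Phi''\log h$.
\end{proof}

\subsection{Convergence to the self-similar profile}
Define $m_*,g_*>0$ by $g_*=m_*^{-(n-4)/2}$ and $\lambda_0L_*m_*\sqrt{g_*}=1$. Set
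\[
\eps_\infty=\limsup_{s\to\infty}\Big|\log\frac{g(s)}{g_*s^\gamma}\Big| ,
\]
which is finite by Lemma \ref{rates}.

\begin{lemma}\label{C1}
If $\eps_\infty=0$, then \eqref{conv2} holds.
\end{lemma}

\begin{proof}
We have $s^\beta m\to m_*$ and $L\to L_*$. Proposition \ref{limit} gives convergence in $C^1_{\rm loc}(-\pi,\pi)$. Since $\bU_*'(\pi)=0$, it remains to show that $(T-t)|\bu_z|\circ X$ is small when $s$ and $|\xi|s^\beta$ are large.

By \eqref{outer} and \eqref{inner}, $W\gtrsim s|\xi|^{1/\beta}$. Recall that $Y\ge1-1/W$ and $-sm_s/m\to\beta<2$. By \eqref{rep}, there are $s_0$ and $\eta_0$ such that $v\circ X<0$ for all
\[
s\ge s_\xi:=\max\big(s_0,(\eta_0/|\xi|)^{1/\beta}\big).
\]
The computation behind the Lyapunov function of \cite{HL} gives $D_t|\bu_z|^2=4(1-a)vu_z^2$. So $|\bu_z|\circ X$ does not increase after $s_\xi$. At the time $s_\xi$ it is $O(s_\xi^{\beta-1})$; this is clear if $s_\xi=s_0$, and follows from the local convergence otherwise. Hence $(T-t)|\bu_z|\circ X\lesssim(s_\xi/s)^{\beta-1}$, as required.
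\end{proof}

For $\eps\ge0$, consider all solutions of
\begin{equation}\label{class}
\Psi''=h(x)x^\gamma\Psi^{1-n},\qquad\Psi(0)=1,\quad\Psi'(0)=0,
\end{equation}
with $h$ measurable and $|\log h|\le\eps$. Let $\Psi_\eps^+$ and $\Psi_\eps^-$ be their pointwise supremum and infimum, and define
\[
\Gamma(\eps)=\frac{n-4}2\max_\pm\Big|\log\int(\Phi/\Psi_\eps^\pm)^2d\varpi\Big| .
\]

\begin{lemma}\label{contract}
The following statements hold.
\begin{enumerate}
\item $\eps_\infty\le\Gamma(\eps_\infty)$.
\item There is $\eps_0=\eps_0(a)>0$ such that $\Gamma(\eps)<\eps$ for $0<\eps\le\eps_0$.
\item If $a\ge3/4$, then $\Gamma(\eps)<\eps$ for all $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $s_j\to\infty$ along which the upper limit is attained. The functions $g(s_j\sigma)/(g_*s_j^\gamma)$ are uniformly bounded on $[0,1]$. Along a subsequence they converge weak-$*$ to $\hat h(\sigma)\sigma^\gamma$, where $|\log\hat h|\le\eps_\infty$. Put
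\[
\hat W_j(\eta,\sigma)=W(L_*m_*s_j^{-\beta}\eta,s_j\sigma).
\]
For fixed $\eta$, these functions have bounded second derivatives on $[0,1]$ and initial slopes $O(s_j^{1-\beta})$. So they converge to the solution of $\hat W_{\sigma\sigma}=\eta^2\hat h\sigma^\gamma\hat W^{1-n}$ with data $(1,0)$. The substitution $x=\sigma|\eta|^{1/\beta}$ shows that $\hat W(\eta,1)$ lies between the two values $\Psi^\pm_{\eps_\infty}(|\eta|^{1/\beta})$.

Moreover, $\hat W_j(\eta,1)^{-2}\lesssim(1+|\eta|)^{-2/\beta}$ within one period. By dominated convergence,
\[
\frac{s_j^\beta m(s_j)}{m_*}\to\frac{L_*}{2\pi}\int_\R\hat W(\eta,1)^{-2}d\eta .
\]
The limit lies between the two integrals in the definition of $\Gamma(\eps_\infty)$. Since $g=m^{-(n-4)/2}$, this proves (1).

(2) Lemma \ref{pert} with $x_0=0$ and $\delta=0$ gives $\Gamma(\eps)\le\theta_0\eps+C\eps^2$. Now use Proposition \ref{gain}.

(3) A solution of \eqref{class} is strictly increasing and unbounded. Its inverse $x_\Psi$ satisfies
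\[
x_\Psi(w)=\int_1^w\Big(2\int_1^rh(x_\Psi(p))\,x_\Psi(p)^\gamma p^{1-n}dp\Big)^{-1/2}dr .
\]
Let $D=\sup_{1<w\le w_0}|\log(x_\Psi/x_\Phi)|$. This is finite, because $\Psi-1\asymp x^{2+\gamma}$ near $0$. The formula gives $D\le(\eps+\gamma D)/2$. For $a\ge3/4$ we have $\gamma\le1$, so $D\le\eps$. As $w_0$ is arbitrary,
\[
\Phi(e^{-\eps}x)\le\Psi_\eps^-(x)\le\Psi_\eps^+(x)\le\Phi(e^\eps x).
\]
The outer inequalities are strict for small $x>0$. Indeed, $\Psi_\eps^\pm-1\sim e^{\pm\eps}(\Phi-1)$, whereas $\Phi(e^{\pm\eps}x)-1\sim e^{\pm(2+\gamma)\eps}(\Phi-1)$. Finally,
\[
\int\frac{\Phi(x)^2}{\Phi(e^{\pm\eps}x)^2}\,d\varpi=e^{\mp\beta\eps}.
\]
Hence $\Gamma(\eps)<\frac{n-4}2\beta\eps=\gamma\eps\le\eps$.
\end{proof}

For $a\ge3/4$, parts (1) and (3) give $\eps_\infty=0$. With Lemma \ref{C1}, this proves Theorem \ref{t2}(2).

\subsection{Nonlinear stability}
We now prove Theorem \ref{t2}(3). By Lemmas \ref{C1} and \ref{contract}, it suffices to show that $\eps_\infty\le\eps_0$ for data near the profile. By \eqref{scaling}, we may perturb $(\bar u,\bar v)=(\beta-1)\bU_*$.

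For $|\xi|<\pi$, let $x_\xi$ be the value of $x$ in \eqref{profile} at $y=\xi/L_*$. Then
\[
a\bar u^2=\bar Q(x_\xi),\qquad a(\bar v(0)-\bar v)=\bar Y(x_\xi),\qquad\sqrt a\,\bar u'(0)=1/L_* .
\]
Let $\bar W=\Phi((1+s)x_\xi)/\Phi(x_\xi)$. The map $\xi\mapsto(1+s)x_\xi$ carries the measure $\bar W^{-2}d\xi/2\pi$ to $(1+s)^{-\beta}\varpi$. It follows that $\bar W$ solves \eqref{W} for the data $(\bar u,\bar v)$, with $m=(1+s)^{-\beta}$.

The function $\bar u$ vanishes only at $0$ and $\pi$, and $\bar v(\pi)<\bar v(0)$. So all data that are $C^1$-close to $(\bar u,\bar v)$ are nondegenerate, with $\xi_*$ close to $0$. After a small translation, we may assume that $\xi_*=0$ and $\|\bu_0-(\bar u,\bar v)\|_{C^1}\le\delta$.

Let $\eps,r>0$ be small, and put $H(s)=\log\big(g(s)/(1+s)^\gamma\big)$, so that $H(0)=0$. Assume that $|H|\le\eps$ on $[0,s]$. For $0<|\xi|\le\pi-r$, define
\[
\Psi(x)=\Phi(x_\xi)\,W(\xi,x/x_\xi-1),\qquad x_\xi\le x\le(1+s)x_\xi .
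\]
This function satisfies the equation of Lemma \ref{pert} with $h=(u_0/\bar u)^2e^H$, so $|\log h|\le\eps+C_r\delta$. Also $Z(x_\xi)=1$, and
\[
|Z_\vartheta(x_\xi)|=\frac{\Phi(x_\xi)^2}{x_\xi}\,|W_s(\xi,0)-\bar Y(x_\xi)|\le C_r\delta|\xi|^{1-1/\beta}\le C_r\delta .
\]
Therefore
\[
|W/\bar W-1|\le\eps R((1+s)x_\xi)+C\eps^2+C_r\delta .
\]
For $|\xi|>\pi-r$, both initial slopes are at least $1/2$, because $\bar Y(\infty)=1$. This region contributes $O(r(1+s)^{-2})$ to the means of $W^{-2}$ and $\bar W^{-2}$. Integrating in $\xi$, we obtain
\[
|(1+s)^\beta m-1|\le2\eps\int R\,d\varpi+C\eps^2+Cr+C_r\delta ,
\]
and hence
\[
|H(s)|\le\theta_0\eps+C\eps^2+Cr+C_r\delta .
\]
Here $C$ depends only on $a$, and $C_r$ only on $a$ and $r$. Choose $\eps\le\eps_0/2$, then $r$, then $\delta$, so that the right side is less than $\eps$. By continuity, $|H|\le\eps$ for all $s$. Since $g_*=1+O(\delta)$, we get $\eps_\infty\le\eps+C\delta\le\eps_0$. The proof of Theorem \ref{t2} is complete.

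\section{Blowup of the original model for every H\"older exponent}\label{sec5}

Let $a=1$. Then \eqref{W} can be solved explicitly, as in \cite{Sar}, and this suggests the following profile. Put $\beta=2/(1+\alpha)\in(1,2)$. Parametrize $z\in[0,\pi)$ by
\[
z=C_\beta\int_0^x\frac{r^{\beta-1}}{1+r^2}\,dr,\qquad0\le x<\infty,
\]
where $C_\beta$ is chosen so that $z\to\pi$ as $x\to\infty$. Define
\[
F=V_\alpha+iU_\alpha=\frac{\beta/2+f}{\beta-1},\qquad f=\frac{ix}{1-ix},\qquad
\psi_\alpha=\frac{C_\beta}{2(\beta-1)}\frac{x^\beta}{1+x^2}.
\]
Extend $U_\alpha$ and $\psi_\alpha$ as odd functions, and $V_\alpha$ as an even function. One checks that
\[
\partial_z\psi_\alpha=V_\alpha,\qquad2\psi_\alpha\partial_z=\frac{x\partial_x}{\beta-1},\qquad xf'=f+f^2 .
\]
Consequently
\[
(\beta-1)^2\big(F+2\psi_\alpha F_z-F^2\big)=(\beta-1)\Big(\frac\beta2+f\Big)+f+f^2-\Big(\frac\beta2+f\Big)^2=\frac{\beta(\beta-2)}4 .
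\]
For $a=1$, system \eqref{uv} reads $D_t(v+iu)=(v+iu)^2+\Pi$. So $v+iu=F/(1-t)$ is a solution. Its vorticity profile on $[0,\pi)$ is
\[
\Omega_\alpha=-\partial_zV_\alpha=\frac{2x^{2-\beta}}{C_\beta(\beta-1)(1+x^2)} .
\]

Near $z=0$ we have $x\sim cz^{1/\beta}$, so $U_\alpha\sim cz^{(1+\alpha)/2}$ and $\Omega_\alpha\sim cz^\alpha$. Near $z=\pi$ we have $1/x\sim c(\pi-z)^{1/(2-\beta)}$, so both profiles vanish there to an order greater than one. These asymptotics may be differentiated once, which gives the stated regularity. The profiles are absolutely continuous on $\T$, so \eqref{model} holds classically for $z\neq0$ and in distributions on $\T$. This proves Theorem \ref{t3}.

\section{Blowup of the viscous model}\label{sec6}

Let $2/3<a<1$. We combine the inviscid convergence in $C^1$ with a higher-order estimate that does not depend on $\nu$. We use the standard parabolic fact that, for $\nu>0$, a smooth solution persists as long as $\|\bu\|_{C^1}$ stays bounded.

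\subsection{Estimates in a higher-order norm}
The vector $f=(u_{zz},v_{zz})$ satisfies
\[
D_tf=-2avf+2(1-a)v\,(f_1,0)+2u\,(f_2,-f_1)+O(|\bu_z|^2)+\nu f_{zz}.
\]
Let $q>1$ and $N(\bu)=\|f\|_{L^q}$. Multiply by $(\eps+|f|^2)^{q/2-1}f$, integrate, and let $\eps\to0$. The rotation term drops out, and the viscous term is nonpositive by convexity. For smooth solutions we obtain
\begin{equation}\label{high}
\frac{dN}{dt}\le\mathcal A(v)N+C_0\|\bu\|_{C^1}^2,\qquad
\mathcal A(v)=\max_\T\Big[2(1-a)v_+-2a\Big(1-\frac1q\Big)v\Big].
\end{equation}
By \eqref{profile}, $V\le V(0)=1/(2(1-a))$. So we can fix $q$ close to $1$ such that the value $\mathcal A_*$ of $\mathcal A$ on the profile is less than $1$. Put
\[
M_*=\frac{C_0\|\bU_*\|_{C^1}^2}{1-\mathcal A_*},\qquad
\mathcal K=\{\bu:\|\bu-\bU_*\|_{C^1}\le\delta,\ N(\bu)\le M_*+1\}.
\]
Here $\delta<\|\bU_*\|_\infty/2$ is as in Theorem \ref{t2}(3). Since $q>1$, the set $\mathcal K$ is compact in $C^1$.

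\begin{lemma}\label{step}
Let $M>0$, and suppose that the inviscid solution with datum $\bu_0\in C^1$ satisfies \eqref{conv2}. Then there are $t_0,\eps>0$, $z_0\in\T$ and $\lambda\in(0,1/2]$ with the following property. Let $0<\nu<\eps$, and let $\tilde\bu_0$ be smooth with $\|\tilde\bu_0-\bu_0\|_{C^1}<\eps$ and $N(\tilde\bu_0)\le M$. Then the viscous solution $\tilde\bu$ exists on $[0,t_0]$, and $\lambda\tilde\bu(z_0+\cdot,t_0)\in\mathcal K$.
\end{lemma}

\begin{proof}
Let $\bu$ be the inviscid solution, and let $\mathcal N$ solve
\[
\mathcal N'=\mathcal A(v)\mathcal N+C_0\|\bu\|_{C^1}^2,\qquad\mathcal N(0)=M .
\]
By \eqref{conv2}, $(T-t)\mathcal A(v)\to\mathcal A_*<1$ and $(T-t)\|\bu\|_{C^1}\to\|\bU_*\|_{C^1}$. Hence $(T-t)\mathcal N\to M_*$. Choose $t_0$ so close to $T$ that, with $\lambda=T-t_0$ and $z_0=z_*(t_0)$,
\[
\lambda\le\tfrac12,\qquad\|\lambda\bu(z_0+\cdot,t_0)-\bU_*\|_{C^1}<\delta,\qquad\lambda\mathcal N(t_0)<M_*+1 .
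\]

Consider viscous solutions $\bu^j$ with $\nu_j\to0$, $\bu^j(0)\to\bu_0$ in $C^1$, and $N(\bu^j(0))\le M$. As long as $t\le t_0$ and $\|\bu^j-\bu\|_{C^1}\le1$, estimate \eqref{high} bounds $N(\bu^j)$ uniformly. So the differences $\bu^j-\bu$ lie in a fixed compact subset of $C^1$. On the same time interval, subtracting the equations and integrating the viscous term by parts once gives
\[
\frac d{dt}\|\bu^j-\bu\|_{L^2}^2\le C\|\bu^j-\bu\|_{L^2}^2+C\nu_j .
\]
Thus the differences tend to zero in $L^2$, and by compactness in $C^1$, uniformly in time. By continuity, $\bu^j$ exists on $[0,t_0]$ for large $j$, and $\bu^j\to\bu$ in $C([0,t_0];C^1)$. Using \eqref{high} again, we get $\limsup N(\bu^j(t_0))\le\mathcal N(t_0)$. So the conclusion holds for large $j$. Since the sequence was arbitrary, the lemma follows.
\end{proof}

\subsection{Iteration and finite time blowup}
By Theorem \ref{t2}(3), Lemma \ref{step} applies at every point of $\mathcal K$ with $M=M_*+1$. A finite subcover gives $\nu_0,T_1>0$ with the following property. If $\nu<\nu_0$, then every smooth solution starting in $\mathcal K$ returns to $\mathcal K$ within time $T_1$, after a translation and a multiplication by a factor at most $1/2$.

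Let $\bu_0$ be as in Theorem \ref{t4}, and let $\bu$ be the viscous solution with this datum. For small $\nu<\nu_0$, Lemma \ref{step} gives $\lambda_1\bu(z_1+\cdot,t_1)\in\mathcal K$ with $\lambda_1\le1/2$. Suppose that
\[
\lambda_j\bu(z_j+\cdot,t_j)\in\mathcal K,\qquad\lambda_j\le2^{-j}.
\]
By \eqref{scaling}, $\lambda_j\bu(z_j+\cdot,t_j+\lambda_jt)$ is a solution with viscosity $\lambda_j\nu<\nu_0$. So the same statement holds for $j+1$, with $t_{j+1}-t_j\le2^{-j}T_1$.

The times $t_j$ are therefore bounded, while $\|\bu(t_j)\|_\infty\ge2^{j-1}\|\bU_*\|_\infty$. Hence the solution blows up in finite time for all small $\nu$. Finally, by \eqref{scaling}, the datum $A\bu_0$ with viscosity $\nu$ is equivalent to the datum $\bu_0$ with viscosity $\nu/A$. This proves Theorem \ref{t4}.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{gain}]
Recall that $4<n<6$ and $n\beta=8\beta-4$. We have $\bar Y>0$ for $x>0$. By \eqref{YQ}, $\bar Y'>0$ wherever $0<\bar Y\le1$. So $\bar Y$ crosses each level in $(0,1)$ exactly once. In particular, the function $\Theta$ in \eqref{Theta} has exactly one zero, and $\{\bar Y>\beta/2\}$ is a half-line $(x_*,\infty)$.

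\emph{Step 1: a formula for $R$.} Fix $x$ and write $G=G_x$. By Sturm's separation theorem applied to $G$ and $\Theta$, the function $G$ has at most one zero in $[0,x)$. Let $E$ be the set of $x$ for which $G_x$ has a zero $x_1\in(0,x)$. By the same theorem, $x\in E$ implies $x'\in E$ for all $x'>x$. So $E$ is empty or a half-line.

The Wronskian of $G$ and $\Theta$ gives $G'(0)=-\Theta(x)$. Since $\cL\Phi=n\Phi''$, we have $nG\Phi''=(G\Phi'-G'\Phi)'$. Therefore
\[
n\int_0^xG\Phi''=\Phi(x)-\Theta(x).
\]
For $x\in E$ we have $G<0$ on $[0,x_1)$, and
\[
-n\int_0^{x_1}G\Phi''=\rho\,\Phi(x)+\Theta(x),\qquad\rho:=\frac{G'(x_1)\Phi(x_1)}{\Phi(x)}>0 .
\]
Combining these identities, we get
\begin{equation}\label{Rform}
nR=\frac n{2\beta}\bar Y+2\Big(\rho+1-\frac n{2\beta}\bar Y\Big)\mathbf 1_E .
\end{equation}

\emph{Step 2: $\bar Q(x_*)\le\beta^2/4$.} Apply \eqref{Poh} to $\Phi$ with $\lambda=1+\gamma=2\beta-1$. The right side is nonpositive, because $4\beta=16/(8-n)\ge n$. Since $P/x\to0$ as $x\to0$, we obtain
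\[
\bar Q\le(2\beta-1)\bar Y-\frac{n-2}2\bar Y^2 .
\]
At $\bar Y=\beta/2$, the right side equals $\beta^2/4$.

\emph{Step 3: $\rho<5/4$.} Put $\zeta=G/\Phi$, so that $\zeta_{\vartheta\vartheta}+nK\zeta=0$. The energy $\zeta_\vartheta^2+nK\zeta^2$ equals $\Phi(x)^2$ at $x$ and $\rho^2\Phi(x)^2$ at $x_1$. Its derivative at $r\in(x_1,x)$ is $nK'\zeta^2$, where
\[
rK'(r)=-(n-4)(\bar Y-\beta/2)K .
\]
On $(x_1,x)$ we have $\zeta>0$. So $\zeta_\vartheta$ decreases there to its final value $-\Phi(x)$. By the convexity of $\Phi$,
\[
0<\zeta(r)\le\Phi(x)\int_r^\infty\Phi^{-2}\le\frac{\Phi(x)}{\Phi(r)\Phi'(r)} .
\]
We also have $K/(\Phi\Phi')^2=\bar Q/\bar Y^2$ and $r\bar Q'=-(n\bar Y-2\beta)\bar Q$. It follows that
\[
\rho^2-1\le n(n-4)\int_{x_*}^\infty\frac{\bar Y-\beta/2}{\bar Y^2}\,\bar Q\,\frac{dr}r
=n\int_{x_*}^\infty\frac{(n-4)(\bar Y-\beta/2)}{\bar Y^2(n\bar Y-2\beta)}\,(-\bar Q')\,dr .
\]
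Write $\bar Y=\beta p/2$ with $p\ge1$. Since $n\le6$, we have $np-4\ge(n-4)(3p-2)$. So the fraction in the last integral is at most
\[
\frac4{\beta^2}\,\frac{p-1}{p^2(3p-2)}\le\frac4{\beta^2}\cdot\frac3{32}.
\]
The last inequality follows from $3p^2(3p-2)-32(p-1)=(3p-4)^2(p+2)$. By Step 2, $\rho^2-1\le3n/32<9/16$. In view of \eqref{Rform}, this also shows that $R$ is bounded.

\emph{Step 4: averaging.} We have $(x^\beta\Phi^{-2})'=(\beta-2\bar Y)x^{\beta-1}\Phi^{-2}$, and $x^\beta\Phi^{-2}$ vanishes at $0$ and at $\infty$. Hence
\[
\int\bar Y\,d\varpi=\frac\beta2,\qquad\int_E\bar Y\,d\varpi\ge\frac\beta2\,\varpi(E).
\]
Integrating \eqref{Rform} gives
\[
n\int R\,d\varpi\le\frac n4+2\Big(\frac94-\frac n4\Big)\varpi(E)\le\frac{18-n}4 .
\]
Finally, $4n-(n-4)(18-n)=(6-n)(12-n)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen20} J. Chen. Singularity formation and global well-posedness for the generalized Constantin--Lax--Majda equation with dissipation. \emph{Nonlinearity} 33, 2020.

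\bibitem{Chen26} J. Chen. Asymptotically self-similar blowup for 3D incompressible Euler with $C^{1,1/3-}$ velocity II: 3D profiles, blowup, and limiting behavior. arXiv:2605.15130.

\bibitem{CH} J. Chen and T. Y. Hou. Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data. arXiv:2210.07191.

\bibitem{CISY} S. Childress, G. R. Ierley, E. A. Spiegel, and W. R. Young. Blow-up of unsteady two-dimensional Euler and Navier--Stokes solutions having stagnation-point form. \emph{J. Fluid Mech.} 203, 1989.

\bibitem{Con} P. Constantin. The Euler equations and nonlocal conservative Riccati equations. \emph{Int. Math. Res. Not.}, 2000.

\bibitem{CLM} P. Constantin, P. D. Lax, and A. Majda. A simple one-dimensional model for the three-dimensional vorticity equation. \emph{Comm. Pure Appl. Math.} 38, 1985.

\bibitem{DG} S. De Gregorio. On a one-dimensional model for the three-dimensional vorticity equation. \emph{J. Stat. Phys.} 59, 1990.

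\bibitem{Elg} T. M. Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Ann. of Math.} 194, 2021.

\bibitem{EJ} T. M. Elgindi and I.-J. Jeong. On the effects of advection and vortex stretching. \emph{Arch. Ration. Mech. Anal.} 235, 2020.

\bibitem{HL} T. Y. Hou and C. Li. Dynamic stability of the three-dimensional axisymmetric Navier--Stokes equations with swirl. \emph{Comm. Pure Appl. Math.} 61, 2008.

\bibitem{HQW} T. Y. Hou, X. Qin, and X. Wang. Exact blowup analysis for the weak-advection Hou--Li model. arXiv:2606.26658.

\bibitem{HW} T. Y. Hou and Y. Wang. Blowup analysis for a quasi-exact 1D model of 3D Euler and Navier--Stokes. \emph{Nonlinearity} 37, 035001, 2024. arXiv:2306.04146.

\bibitem{HuangLi} D. Huang and X. Li. Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model. arXiv:2611.37084.

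\bibitem{HQWW} D. Huang, X. Qin, X. Wang, and D. Wei. Self-similar finite-time blowups with smooth profiles of the generalized Constantin--Lax--Majda model. \emph{Arch. Ration. Mech. Anal.} 248, 2024.

\bibitem{OSW} H. Okamoto, T. Sakajo, and M. Wunsch. On a generalization of the Constantin--Lax--Majda equation. \emph{Nonlinearity} 21, 2008.

\bibitem{Sar} A. Sarria. Global estimates and blow-up criteria for the generalized Hunter--Saxton system. arXiv:1307.4504.

\bibitem{SS} A. Sarria and R. Saxton. Blow-up of solutions to the generalized inviscid Proudman--Johnson equation. \emph{J. Math. Fluid Mech.} 15, 2013.

\bibitem{SS2} A. Sarria and R. Saxton. The role of initial curvature in solutions to the generalized inviscid Proudman--Johnson equation. \emph{Quart. Appl. Math.} 73, 2015.

\bibitem{SWZZ} F. Shao, D. Wei, P. Zhang, and Z. Zhang. Self-similar blow-up solutions of $d$-dimensional incompressible Euler equations with $C^{1,(1-2/d)-}$ velocity. arXiv:2605.19716.

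\bibitem{Shk} S. Shkoller. Incompressible Euler blowup below the $C^{1,1/3}$ threshold. arXiv:2603.10945.

\end{thebibliography}
\end{document}
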